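\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qh}{\hat q}
\newcommand{\cF}{{\cal F}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cB}{{\cal B}}
\newcommand{\RN}{{\rm RN}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{First order thermal phase transition in $F(R)$-charged $AdS_4$-scalar theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar condensation on planar charged $AdS_4$ black holes in $F(R)$ gravity, using the full fourth order equations. Scalar hair is incompatible with a constant Ricci scalar, so the scalaron must be included. For a wide class of convex $F$ and masses $m^2L^2\ge-2$, we prove that there is a single critical temperature $T_c$, below which the free energy is minimized by a smooth hairy black hole. It increases with $F_R$, is monotone in the normalized function $F$, and obeys a bound independent of the shape of $F$. At large scalar charge the transition is continuous and $T_c$ depends on $F$ only through $F_R$. Both statements fail at small charge. If $-2\le m^2L^2<-3/2$ and $F_{RR}/F_R$ is large, scalaron exchange makes the transition first order, and $T_c$ lies strictly above the onset of the linear instability. All results are analytic.
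\end{abstract}

\maketitle

\section{Introduction}

A charged black hole in Anti-de Sitter ($AdS$) space can grow scalar hair when it is cooled \cite{gub}. In the AdS/CFT correspondence this describes a superconductor. For a minimally coupled scalar in Einstein gravity, numerical work finds a second order transition at the temperature where the Reissner-Nordstr\"om (RN) solution becomes linearly unstable \cite{hhh,dh}. Zheng has proved the existence of growing modes, and of hairy black holes close to spherical RN-$AdS$ \cite{zheng}. First order transitions are known when nonlinear couplings are added to the matter sector \cite{franco,pan}.

It is natural to ask what changes when the gravitational Lagrangian is a function $F(R)$. Such a theory is free of ghosts and tachyons if $F_R>0$ and $F_{RR}>0$. It is equivalent to Einstein gravity with one more scalar field, the scalaron \cite{whitt}. Holographic superconductors in $F(R)$ gravity were treated in the probe limit in \cite{xue,momeni,roussev}. Rahmani, Honardoost and Sepangi \cite{rhs} included back reaction, assuming a constant Ricci scalar. For one model they found numerically that the transition is of second order and that the critical temperature grows with $F_R$. However, constant curvature requires a traceless source \cite{moon}, and scalar hair is not traceless. To our knowledge the transition has not been analyzed with a dynamical scalaron.

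In this paper we do so for planar horizons. We prove the growth of $T_c$ with $F_R$ for the full nonlinear theory. We also show that the picture of \cite{rhs}, a continuous transition controlled by $F_R$ alone, holds at large charge and fails at small charge. In the latter case $F_{RR}$ produces a first order transition at a temperature where RN has no unstable scalar mode.

We obtain the black holes by minimizing a free energy. That static black holes extremize the mass is due to Sudarsky and Wald \cite{sw}; see \cite{maxent} for a recent minimization at fixed horizon radius in $AdS$. Our lower bound on the mass adapts the superpotential method of Boucher and Townsend \cite{bt}.

In section \ref{s2} we set up the problem, state the results and study the critical temperature. Section \ref{s3} determines the order of the transition, and section \ref{s4} contains our conclusions. Two technical lemmas are proved in the appendix.

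\section{Critical temperature of superconductors in $F(R)$ gravity}\label{s2}

In Landau theory the normal phase loses stability at a temperature $T_0$ where the quadratic term of the free energy changes sign. The transition takes place at $T_c\ge T_0$, and a negative quartic term forces $T_c>T_0$. We compare these temperatures for the action of \cite{rhs},
\begin{equation}\label{action}
I=\frac12\int d^4x\sqrt{-g}\Big[F(R)-\frac14F_{ab}F^{ab}-|D\psi|^2-m^2|\psi|^2\Big],\qquad D_a=\nabla_a-iqA_a .
\end{equation}
We set the $AdS$ radius to one, so that $R_0F_R(R_0)=2F(R_0)$ at $R_0=-12$. Throughout we assume $m^2\ge-2$ and that $F$ is \emph{admissible}. This means that $F$ is smooth on an interval $(-\infty,R_+)$ containing $R_0$, that $F_{RR}>0$, and that $F_R$ increases from a positive limit to $+\infty$.

Put $F_0=F_R(R_0)$ and replace $(A,\psi)$ by $\sqrt{F_0}\,(A,\psi)$. Up to the overall factor $F_0$, the action keeps its form with $F$ and $q$ replaced by $\hat F$ and $\qh$, where
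\begin{equation}
\hat F=F/F_0,\qquad \qh=|q|\sqrt{F_0},\qquad \kappa\equiv F_{RR}(R_0)/F_0 .
\end{equation}
An example is the model \cite{hu} used in \cite{rhs}, $F=R-c_1\gamma R/(R+\gamma)$ on $R<-\gamma$. Here $0<\gamma<12$, and $\gamma=\alpha/\beta$ in the notation of \cite{rhs}. The vacuum condition gives
\begin{equation}\label{model}
c_1=-\frac{(12-\gamma)^2}{\gamma(24-\gamma)},\qquad F_0=\frac{24}{24-\gamma},\qquad \kappa=\frac{\gamma}{12(12-\gamma)} .
\end{equation}

\subsection{Planar black holes with a dynamical scalaron}

\begin{proposition}\label{nogo}
A static, asymptotically $AdS$ black hole of (\ref{action}), with a regular nondegenerate planar or spherical horizon and constant Ricci scalar, has $\psi\equiv0$.
\end{proposition}

\begin{proof}
Write $ds^2=-Nh\,dt^2+dr^2/N+r^2d\Omega^2$ and $A=\phi\,dt$, with $\psi$ real and $\phi(r_h)=0$. The trace of the field equations is $3\Box F_R+RF_R-2F=-|D\psi|^2-2m^2\psi^2$. For $R\equiv R_0$ it becomes
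\[
N\psi'^2-\frac{q^2\phi^2\psi^2}{Nh}+2m^2\psi^2=0 .
\]
Suppose $\psi(r_h)\neq0$. At the horizon this equation gives $m=0$, and the Klein-Gordon equation then gives $\psi'(r_h)=0$. Dividing by $N$ and letting $r\to r_h$, we find $q\phi'(r_h)=0$, hence $q\phi\equiv0$. So $\psi$ is a nonzero constant, contrary to its decay. Therefore $\psi(r_h)=0$, and the regular solution of the Klein-Gordon equation vanishes identically.
\end{proof}

The trace equation is not imposed on the hairy solutions of \cite{rhs}. They solve the Einstein equations with charge $\qh$, which is the limit $\kappa\to0$ of what follows.

Let $\chi=e^\sigma=\hat F_R(R)$, which ranges over $(\chi_-,\infty)$ with $\chi_->0$, and let $U(\chi)=\sup_R[\chi R-\hat F(R)]$. For the metric $\chi g_{ab}$ the Lagrangian is \cite{whitt}
\begin{equation}
R-\frac32(\partial\sigma)^2-V-\frac14F_{ab}F^{ab}-\frac{|D\psi|^2}{\chi}-\frac{m^2|\psi|^2}{\chi^2},\qquad V=\frac{U}{\chi^2}.
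\end{equation}
Since $U$ is convex, with $U(1)=-6$, $U'(1)=-12$ and $U''(1)=1/\kappa$, we have
\begin{equation}\label{V}
V=-6+6\Big(\frac1\chi-1\Big)^2+\frac{W(\chi)}{\chi^2}=-6+\frac32m_s^2\sigma^2+O(\sigma^3),\qquad m_s^2=4+\frac1{3\kappa},
\end{equation}
where $W\ge0$ is convex and $W(1)=0$. We take
\begin{equation}\label{ansatz}
\chi\,ds^2=-NS^2dt^2+\frac{dr^2}{N}+r^2(dx^2+dy^2),\qquad A=\phi(r)\,dt,\qquad \psi=\psi(r)\in\mathbb R .
\end{equation}
In terms of the electric flux $\cQ(r)$ and the scalar momentum $p(r)$, define
\[
\Gamma=\frac32\sigma'^2+\frac{\psi'^2}{\chi}+p^2,\qquad
\cU=-\frac{r^2}{2}\Big(V+\frac{m^2\psi^2}{\chi^2}\Big)-\frac{\cQ^2}{4r^2},\qquad
J=\frac{N\psi'^2}{\chi}-Np^2+\frac{2m^2\psi^2}{\chi^2}.
\]
The field equations are
\begin{equation}\label{con}
S'=\frac r2\,\Gamma S,\qquad (rSN)'=S\cU,\qquad \cQ'=\frac{2\qh r^2\psi p}{\sqrt\chi},\qquad \phi'=\frac{S\cQ}{r^2},
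\end{equation}
\begin{equation}\label{el}
p=\frac{\qh\phi\psi}{\sqrt\chi\,SN},\qquad
\Big(\frac{r^2SN\psi'}{\chi}\Big)'=r^2\Big(\frac{m^2S}{\chi^2}-\frac{\qh^2\phi^2}{\chi SN}\Big)\psi,\qquad
3(r^2SN\sigma')'=r^2S\,(V_\sigma-J).
\end{equation}
The remaining Einstein equation follows from the Bianchi identity.

We fix the total flux $Q>0$. A \emph{configuration} consists of a radius $r_h>0$ and functions $\sigma,\psi,p$ on $[r_h,\infty)$ such that $\sigma,\psi\to0$, $V(\sigma)$ is locally integrable, and
\[
\int r^4(\sigma'^2+\psi'^2+p^2)<\infty .
\]
Integrals are over $r\in[r_h,\infty)$ unless limits are shown. The last condition removes the non-normalizable modes. The functions $S,N,\cQ,\phi$ are \emph{defined} by (\ref{con}), with $S(\infty)=1$, $\cQ(\infty)=Q$ and $N(r_h)=\phi(r_h)=0$. We do not require $N>0$. In units of $F_0$, the entropy density is $2\pi r_h^2$, and the energy and free energy densities are
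\begin{equation}\label{free}
M=\lim_{r\to\infty}(r^3-rN)=r_h^3+\int(3r^2-S\cU),\qquad \cF=M-\tau r_h^2,\qquad \tau=2\pi T .
\end{equation}
The integral converges by Hardy's inequality $\int_a^\infty r^4u'^2\ge\frac94\int_a^\infty r^2u^2$. We also use $3r^3u(r)^2\le\int_r^\infty r^4u'^2$. The scaling $r\to\lambda r$, $p\to p/\lambda$ sends $(\tau,Q,M)$ to $(\lambda\tau,\lambda^2Q,\lambda^3M)$ and allows us to set $r_h=1$.

For two configurations with the same $r_h$, integrating $[r\tilde S(N-\tilde N)]'$ with the help of (\ref{con}) gives the exact identity
\begin{equation}\label{comp}
\tilde M-M=\int\tilde S\Big[\frac{r^2N}{2}(\tilde\Gamma-\Gamma)+\cU-\tilde\cU\Big].
\end{equation}
Its linearization shows that (\ref{el}) are the Euler-Lagrange equations of $M$.

The configurations $\sigma=\psi=p=0$ have mass $M_\RN(r_h)=r_h^3+Q^2/4r_h$. Their least free energy, $\cF_\RN$, is attained at the radius $r_\RN$ of the RN black hole of temperature $T$. For $r_h=1$ and $\theta=Q^2/4<3$ this black hole has
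\[
N_\theta=r^2-\frac{1+\theta}{r}+\frac{\theta}{r^2},\qquad \phi_\theta=Q\Big(1-\frac1r\Big),\qquad 2\tau=3-\theta .
\]
Static scalar perturbations are governed by the form
\begin{equation}\label{form}
\cB_\theta(\psi)=\int r^2\Big[N_\theta\psi'^2+\Big(m^2-\frac{\qh^2\phi_\theta^2}{N_\theta}\Big)\psi^2\Big].
\end{equation}
Expanding $\int r^2N_\theta(u'+3u/2r)^2\ge0$ gives
\begin{equation}\label{hardy}
\int r^2N_\theta u'^2\ge\int\Big(\frac94r^2-\frac{3\theta}{2r^2}\Big)u^2 .
\end{equation}
Hence $\cB_\theta\ge\frac19\int r^2N_\theta\psi'^2-C\int\psi^2$, where the last term is compact. So $\lambda_1=\min\cB_\theta/\!\int\psi^2$ is a simple eigenvalue, continuous in $(\theta,\qh)$. Its eigenfunction is positive, regular at $r=1$, and decays as $r^{-\Delta}$ with $\Delta=\frac32+(\frac94+m^2)^{1/2}\ge2$.

By inspection of (\ref{form}), $\lambda_1$ is positive at $\theta=0$, strictly decreasing in $\theta$, and strictly decreasing in $\qh$ for $\theta>0$. If it vanishes at some $\theta_0<3$, the onset temperature is
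\begin{equation}\label{T0}
T_0=\frac{3-\theta_0}{4\pi(4\theta_0)^{1/4}}\sqrt Q .
\end{equation}
Otherwise we set $T_0=0$. Thus $T_0$ depends on $F$ only through $\qh$, and increases strictly with $\qh$ where it is positive.

At $\theta=3$ and small $x=r-1$, the form tends to $\int[6x^2\psi'^2+(m^2-2\qh^2)\psi^2]dx$. Since the constant $1/4$ in Hardy's inequality is sharp, $T_0>0$ whenever $m^2-2\qh^2<-3/2$. This is the familiar $AdS_2$ criterion \cite{hhh,dh}.

\subsection{Results}

We call a minimizer of $\cF$ \emph{hairy} if $\psi\not\equiv0$.

\begin{theorem}\label{t1}
For every $T>0$ the free energy has a minimizer. Every minimizer is a smooth black hole solution of the full $F(R)$ equations with temperature $T$. There is a critical temperature
\[
T_0\le T_c\le7\sqrt{(1+\qh)Q}
\]
such that RN is the only minimizer for $T>T_c$, while for $T<T_c$ all minimizers are hairy and have $\cF<\cF_\RN$. At fixed $Q$, $T_c$ is strictly increasing in $\qh=|q|\sqrt{F_0}$ where it is positive. It does not decrease when $\hat F$ is increased pointwise, with $\hat F=+\infty$ outside its domain.
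\end{theorem}

\begin{theorem}\label{t2}
(a) If $T_c>T_0$, the transition is of first order. At $T_c$ a hairy minimizer coexists with RN and has strictly smaller entropy.

(b) Let $-2\le m^2<-3/2$. There are $q_1>0$ and $\kappa_1<\infty$, depending only on $m$, such that $T_c>T_0>0$ for every admissible $F$ with $\qh\le q_1$ and $\kappa\ge\kappa_1$.

(c) For each $m^2\ge-2$ there is $q_2$, depending only on $m$, such that $T_c=T_0$ for every admissible $F$ with $\qh\ge q_2$. The transition is then continuous: as $T\uparrow T_c$, the minimizers satisfy $\sup|\psi|\to0$ and $r_h\to r_\RN$.
\end{theorem}

By (\ref{model}), case (b) occurs in the family of models of \cite{rhs} when $|q|\le q_1/\sqrt2$ and $\alpha/\beta$ is close to $12$.

\subsection{Free energy and the critical temperature}

\begin{lemma}\label{l1}
Every configuration satisfies
\begin{equation}\label{pen}
M\ge r_h^3+\frac{E}{52}+\int\frac{S\cQ^2}{4r^2},\qquad E\equiv\int S\,r(r^3-r_h^3)\,\Gamma .
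\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=3\psi^2/4\chi^2$, $v=1/\chi-1$ and $H=1+\omega$. By (\ref{V}) and $m^2\ge-2$,
\begin{equation}\label{Ub}
\cU\le r^2\Big(3-3v^2+\frac43\omega\Big)-\frac{\cQ^2}{4r^2}\le3r^2H .
\end{equation}
Let $|\nabla H|^2=\frac23H_\sigma^2+\chi H_\psi^2=\frac83\omega^2+3\omega+3\omega v$. Since $\omega/H\le\sqrt\omega/2$,
\[
\frac{|\nabla H|^2}{H}\le3\omega+\frac32\sqrt\omega\,|v|\le\frac{25}{8}\omega+\frac92v^2 .
\]
Moreover
\[
|H'|\le|\nabla H|\sqrt\Gamma\le\frac{25}{52}\,r\Gamma H+\frac{13}{25}\frac{|\nabla H|^2}{rH}.
\]
For $B=r^3-r_h^3$ or $B=r^3$ we have $B\le r^3$, and therefore
\begin{equation}\label{cal}
(SBH)'\ge S\Big[r^2\Big(3+\frac{11}{8}\omega-\frac{117}{50}v^2\Big)+\frac{rB\Gamma}{52}\Big]\ge S\Big[\cU+\frac{\cQ^2}{4r^2}+\frac{rB\Gamma}{52}\Big].
\end{equation}
Take $B=r^3-r_h^3$ and integrate. The result follows because $r^3\omega\to0$ and $r^3(1-S)\to0$.
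\end{proof}

The next lemma is proved in appendix \ref{aA}.

\begin{lemma}\label{l2}
(i) For each $T>0$, $\cF$ attains its infimum. Every minimizer is a smooth solution of (\ref{con}) and (\ref{el}), with $SN'=4\pi T$ at $r_h$ and
\begin{equation}\label{star}
rSN\ge\tau(r^2-r_h^2).
\end{equation}
(ii) If $T_n\to T>0$, a subsequence of any sequence of minimizers converges to a minimizer at $T$. The radii converge and, after scaling to a common $r_h$, the fields $\sigma,\psi$ converge uniformly with $\int r^4\Gamma$ bounded.

(iii) For minimizers with $r_h=1$, bounds on $M$ and $1/\tau$ imply a bound on $\int r^4\Gamma$ that is independent of $F$ and $\qh$.
\end{lemma}

A minimizer with $\psi\equiv0$ is RN. Indeed, it has $p=0$ and $\cU\le\cU_\RN$. The horizon condition $S\cU(r_h)=2\tau r_h>0$ then shows that the RN black hole with the same $r_h$ has $N>0$. So (\ref{comp}) gives $M>M_\RN(r_h)$ unless $\sigma\equiv0$.

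\emph{A single critical temperature.} On a solution, $\phi'$ has the sign of $\cQ$, and $\cQ'$ is a nonnegative multiple of $\phi$. Hence $\cQ$ is nondecreasing and $0<\cQ\le Q$. The chemical potential $\mu=\phi(\infty)$ therefore satisfies $\mu\le Q/r_h$, with equality only for RN.

Rescale a minimizer while keeping $Q$ and $\tau$ fixed. Since $\partial M/\partial Q=\mu/2$, stationarity gives the Smarr relation $3M=\mu Q+2\tau r_h^2$. Thus
\begin{equation}\label{smarr}
3\cF\le k(r_h),\qquad 3\cF_\RN=k(r_\RN),\qquad k(r)\equiv Q^2/r-\tau r^2,
\end{equation}
and the inequality is strict for hairy minimizers.

Let $\delta(\tau)=\cF_\RN-\min\cF\ge0$. The function $\min\cF$ is concave in $\tau$, so $\delta$ is locally Lipschitz, and $d\delta/d\tau=r_h^2-r_\RN^2$ almost everywhere. If $r_h\ge r_\RN$, then (\ref{smarr}) gives
\[
3\delta\ge k(r_\RN)-k(r_h)\ge\tau(r_h^2-r_\RN^2).
\]
So in all cases $\tau\,d\delta/d\tau\le3\delta$, and $\delta/\tau^3$ is nonincreasing. Hence $\delta>0$ exactly on an interval $0<T<T_c$, which may be empty.

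By (\ref{smarr}), a hairy minimizer at a temperature where $\delta=0$ has $r_h<r_\RN$. It then has lower free energy than RN at slightly lower temperatures. This is impossible for $T>T_c$, so RN is the only minimizer there.

\emph{Bounds on $T_c$.} For $T<T_0$ take $\sigma=0$, $\psi=\eps\psi_1$ and $p=\eps\qh\phi_\theta\psi_1/N_\theta$, where $\psi_1$ is the lowest eigenfunction. Then (\ref{comp}) gives $M-M_\RN=\frac12\eps^2\cB_\theta(\psi_1)+O(\eps^4)<0$. So $T_c\ge T_0$.

For the upper bound set $r_h=1$ and $u=\psi/\sqrt\chi$. Since $\frac r2\Gamma-\sigma'\ge-1/3r$,
\[
[S(r-1)u^2]'\ge S\Big[\frac23u^2-2(r-1)|u|\sqrt\Gamma\Big].
\]
Integration and the Cauchy-Schwarz inequality give $\int Su^2\le9\int S(r-1)^2\Gamma\le9E$. Next use $\cQ^2\ge Q^2-2Q\int_r^\infty|\cQ'|$ and the fact that $S$ is nondecreasing:
\[
\int\frac{S\cQ^2}{4r^2}\ge\frac{Q^2}{4}\Big(1-\frac12\int(r-1)S\Gamma\Big)-\qh Q\int Sr(r-1)|u|\sqrt\Gamma\ge\frac{Q^2}{4}-\Big(\frac{Q^2}{24}+3\qh Q\Big)E .
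\]
With (\ref{pen}) this gives $M-M_\RN(1)\ge(\frac1{52}-\frac{Q^2}{24}-3\qh Q)E$. Restoring $r_h$, every hairy minimizer must satisfy
\begin{equation}\label{need}
(1+\qh)\,Q>r_h^2/200 .
\end{equation}
On the other hand, the trial radius $2\tau/3$ gives $\cF_\RN\le-4\tau^3/27+3Q^2/8\tau$, while $\cF\ge-\tau r_h^2$. So for a minimizer
\begin{equation}\label{big}
\tau^4\ge17Q^2\quad\Longrightarrow\quad\cF_\RN\le-\tau^3/8,\qquad r_h^2\ge\tau^2/8 .
\end{equation}
For $\tau^2\ge1600(1+\qh)Q$ this contradicts (\ref{need}). Since $40/2\pi<7$, the upper bound follows.

\emph{Monotonicity.} Increasing $\hat F$ lowers $U$ and so raises $\cU$. Increasing the charge from $\qh$ to $\qh'$, while replacing $p$ by $p\qh/\qh'$, preserves $\cQ$ and lowers $\Gamma$. In both cases (\ref{comp}), applied to a minimizer, shows that $\min\cF$ does not increase. So $T_c$ does not decrease.

If $T_c=T_0>0$, strict growth in $\qh$ follows from that of $T_0$. If $T_c>T_0$, apply the replacement to the hairy minimizer at $T_c$ given by Theorem \ref{t2}(a), whose proof below does not use monotonicity. Either its free energy drops strictly, or $p\equiv0$. In the second case it violates the first equation in (\ref{el}) for $\qh'$ and is no longer a minimizer. Either way $\delta>0$ at the old $T_c$. This proves Theorem \ref{t1}.

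\section{Order of the phase transition in $F(R)$ gravity}\label{s3}

We need estimates for minimizers with little hair. They are proved in appendix \ref{aB}.

\begin{lemma}\label{l3}
Consider a minimizer with $r_h=1$ and $\chi\le3/2$, for which $\tau$, $1/\tau$, $Q$, $\qh Q$ and $\int r^4\Gamma$ are at most $K$. Let $\eps=|\psi(1)|$ and $\theta=Q^2/4$. With positive constants depending only on $K$ and $m$,
\begin{equation}\label{basic}
S\ge c,\qquad|\sigma|\le C,\qquad c\le\frac{rSN}{r^3-1}\le C,\qquad\int r^4\psi'^2\le C\eps^2,\qquad|\psi|\ge\frac\eps2\ \text{ on }[1,1+c].
\end{equation}
If $\eps\le c$, then also $2\tau=3-\theta+O(\eps^2)$ and
\begin{equation}\label{key}
\cB_\theta(\psi)+\qh^2\int\frac{r^2(\phi_\theta^2-\phi^2)\psi^2}{N_\theta}=O(\eps^4).
\end{equation}
\end{lemma}

The integral in (\ref{key}) describes screening by the condensate. It is nonnegative, because $0\le\phi\le\phi_\theta$.

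\subsection{Coexistence of phases}

Suppose $T_c>T_0$. By Lemma \ref{l2}(ii), hairy minimizers at $T_n\uparrow T_c$ have a subsequence converging to a minimizer at $T_c$. If the limit were RN, Lemma \ref{l3} would apply with $0<\eps_n\to0$. It would give $\cB_{\theta_n}(\psi_n)\le C\eps_n^4$ and $\int\psi_n^2\ge c\eps_n^2$. Then $\lambda_1\le0$ at $T_c$, contrary to $T_c>T_0$.

So the limit is hairy. Since $\delta=0$ at $T_c$, (\ref{smarr}) gives $r_h<r_\RN$, and the latent heat $2\pi T_c(r_\RN^2-r_h^2)$ is positive. This proves Theorem \ref{t2}(a).

\subsection{Weak charge: scalaron exchange}

Work at $T=T_0>0$, scaled so that $r_\RN=1$. In this subsection $\theta=\theta_0$, $N=N_\theta$ and $\phi=\phi_\theta$. Let $\psi_0$ be the zero mode with $\psi_0(1)=1$, and define
\[
p_0=\frac{\qh\phi\psi_0}{N},\qquad a=2\qh\int_r^\infty r^2\psi_0p_0,\qquad\Gamma_0=\psi_0'^2+p_0^2,
\]
\[
J_0=N(\psi_0'^2-p_0^2)+2m^2\psi_0^2,\qquad Z=\frac12(r^2N\psi_0\psi_0'-\phi a).
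\]
Then $Z(1)=Z(\infty)=0$, and the zero mode equation gives
\[
Z'=\frac{r^2}{2}(N\Gamma_0+m^2\psi_0^2)-\frac{Qa}{2r^2}.
\]
Consider the configurations
\[
\psi=\eps\psi_0,\qquad p=\eps p_0,\qquad\sigma=\eps^2s,\qquad r_h=1+\eps^2\eta .
\]
Here $s$ is smooth, with $s=O(r^{-3})$ and $s'=O(r^{-4})$, and all functions are extended smoothly a little below $r=1$. Comparing with RN of radius $r_h$ by means of (\ref{comp}), we get
\[
M-M_\RN(r_h)=\int_{r_h}^\infty S\Big[\frac r2\big(rN-\eps^2(3-\theta)\eta\big)\Gamma+\frac{r^2}{2}\Big(V+6+\frac{m^2\psi^2}{\chi^2}\Big)+\frac{\cQ^2-Q^2}{4r^2}\Big]+o(\eps^4).
\]
The bracket is $\eps^2Z'+O(\eps^4)$, and $S=1-\frac12\eps^2\int_r^\infty r\Gamma_0+O(\eps^4)$. Also $M_\RN(r_h)-\tau r_h^2-\cF_\RN=\frac32(1+\theta)\eps^4\eta^2+o(\eps^4)$. Collecting terms, $\cF-\cF_\RN=\eps^4b(s,\eta)+o(\eps^4)$, where
\begin{equation}\label{b}
b=b_0-b_1\eta-\frac12\int r^2J_0s+b_2,\qquad b_2=\frac34\int r^2(Ns'^2+m_s^2s^2)+\frac32(1+\theta)\eta^2,
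\end{equation}
\[
b_0=\int\Big(\frac{a^2}{4r^2}-\frac r2\Gamma_0Z\Big),\qquad b_1=Z'(1)+\frac{3-\theta}{2}\int r\Gamma_0 .
\]
The term $-Np_0^2$ in $J_0$ comes from the factor $\chi^{-1/2}$ in $\cQ'$.

Minimizing over $s$ and $\eta$ gives the Landau coefficient
\begin{equation}\label{landau}
b_*=b_0-\frac{b_1^2}{6(1+\theta)}-\frac1{12}\int r^2J_0\,(-\Box+m_s^2)^{-1}J_0,\qquad\Box=\frac1{r^2}\partial_r\,r^2N\partial_r .
\end{equation}
The first two terms are the coefficient of Einstein gravity. The last term is the attraction due to scalaron exchange, and its size grows strictly with $\kappa$. If $b_*<0$, then $\delta>0$ at $T_0$, so $T_c>T_0$.

\begin{proposition}\label{neg}
If $\qh=0$ and $-2\le m^2<-3/2$, then $b_*<0$ in the limit $\kappa=\infty$, that is, for $m_s^2=4$.
\end{proposition}

The idea is as follows. For $\kappa=\infty$ the function $U$ is linear. If the spatial part of $g_{ab}$ is held equal to that of RN, the Hamiltonian constraint is then linear in $\chi$. As in \cite{fm}, the static lapse lies in the kernel of its adjoint, and this leads to a direction along which the free energy is flat. We verify the flatness directly, and then show that this direction is not optimal.

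\begin{proof}
Here $p_0=a=0$. From $(r^2N\psi_0')'=m^2r^2\psi_0<0$ we get $Z<0$ for $r>1$. Let $P=\frac12(r^2N')'=3r^2+\theta/r^2$, and let $s$ solve
\begin{equation}\label{seq}
r^2Ns''+\Big(2rN+\frac12r^2N'\Big)s'-Ps=-Z' .
\end{equation}
This is the equation $(\nabla^2-3-\theta/r^4)s=-Z'/r^2$ on the static slice of RN, doubled across the horizon. By coercivity it has a unique decaying solution. The solution is even under reflection in the horizon, hence smooth in $r$.

The left side of (\ref{seq}) is a total derivative, so
\begin{equation}\label{first}
r^2Ns'-\frac12r^2N's+Z=-z_0,\qquad z_0=\frac{3-\theta}{2}s(1),\qquad s=\sqrt N\int_r^\infty\frac{Z+z_0}{r^2N^{3/2}} .
\end{equation}
If $z_0$ vanished, the last integral would tend to a negative number as $r\to1$, and $s$ would not be differentiable there. Hence $z_0\ne0$. Since $Z=O(r^{3-2\Delta})=O(1/r)$,
\begin{equation}\label{tail}
s=\frac{z_0}{4r^3}+O(r^{-4}),\qquad z_0\neq0 .
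\end{equation}

Choose $\eta=s(1)/2$ and use (\ref{first}) to eliminate $Z$ from $b_0$. The term containing $z_0$ cancels against part of $b_1\eta$, and we are left with
\[
b-b_2=\frac12\int\Big[\Big(r^3Ns'-\frac12r^3N's-r^2Ns\Big)\psi_0'^2-2m^2r^2s\psi_0^2\Big]-\frac{m^2}{4}s(1).
\]
Multiplying the zero mode equation by $rs\psi_0'$ and integrating by parts gives
\[
\int\Big[(r^3Ns'-r^3N's-r^2Ns)\psi_0'^2-m^2(r^3s)'\psi_0^2\Big]-m^2s(1)=0 .
\]
Subtracting a quarter of this identity, we obtain
\[
b-b_2=\frac14\int r^2(N\psi_0'^2+m^2\psi_0^2)(rs'-s)=\frac12\int Z'\,(rs'-s).
\]
Now insert (\ref{seq}) and integrate by parts:
\begin{align*}
\int rs'Z'&=-\frac12\int r^2Ns'^2-\frac12\int(rP)'s^2-\frac{3+\theta}{2}s(1)^2,\\
\int sZ'&=\int r^2Ns'^2+\frac12\int Ps^2-\frac{3-\theta}{4}s(1)^2 .
\end{align*}
Since $(rP)'+P=12r^2$, this gives
\[
b-b_2=-\frac34\int r^2(Ns'^2+4s^2)-\frac38(1+\theta)s(1)^2 .
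\]
For $m_s^2=4$ the right side is exactly $-b_2$. Hence $b(s,\eta)=0$.

The minimizer of the strictly convex functional (\ref{b}) solves $3(-\Box+4)s=J_0$. At infinity the homogeneous solutions behave as $r$ and $r^{-4}$, and $J_0=O(r^{-4})$. So the minimizer is $O(r^{-4}\ln r)$. By (\ref{tail}) our $s$ is not the minimizer, and therefore $b_*<0$.
\end{proof}

Fix the minimizing pair $(s,\eta)$ for $\qh=0$ and $m_s^2=4$. The root $\theta_0$ depends continuously on $\qh$. So does $\psi_0$, both in the norm $(\int r^4\psi'^2)^{1/2}$ and locally in $C^1$. Hence $b(s,\eta)$ is continuous in $(\qh,1/\kappa)$ and stays negative near $(0,0)$. Since it involves no other information about $F$, Theorem \ref{t2}(b) follows.

\subsection{Strong charge: screening}

In this subsection the constants depend only on $m$. A fixed test function gives $\cB_\theta\le C-c\qh^2\theta$ for $\theta\le1$. So $\theta_0\le C/\qh^2$ for large $\qh$, and (\ref{T0}) gives $T_0^2\ge c\qh Q$.

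Suppose that a hairy minimizer exists at some $T\ge T_0$, and scale it to $r_h=1$. For large $\qh$, (\ref{big}) applies. It gives $\tau^2\le8$ and $1-\tau\le\cF<0$. Together with (\ref{need}) and $\tau^2\ge c\qh Q$, this yields
\[
1<\tau<3,\qquad c\le\qh Q\le C .
\]
Minimality gives $M\le1+Q^2/4$. So $\int r^4\Gamma\le C$ by Lemma \ref{l2}(iii), and $E\le13Q^2$ by Lemma \ref{l1}.

Inequality (\ref{hardy}) with $\theta=0$ now gives $\int(\sigma^2+\psi^2)\le CQ^2$. Thus $\sup\sigma^2\le2\|\sigma\|_2\|\sigma'\|_2\le CQ$ is small, and Lemma \ref{l3} applies. The last bound in (\ref{basic}) gives $0<\eps\le CQ\le C/\qh$.

We first bound $\cB_\theta$ from below. By (\ref{T0}) and $2\tau=3-\theta+O(\eps^2)$, the condition $T\ge T_0$ implies $\theta\le\theta_0(1+C\eps^2)$. If $\theta\le\theta_0$, then $\cB_\theta\ge0$. Otherwise we use $\cB_{\theta_0}\ge0$ and $|\partial_\theta\cB_\theta(\psi)|\le C\qh^2\eps^2$. Since $\qh^2\theta_0\le C$, in both cases
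\[
\cB_\theta(\psi)\ge-C\eps^4 .
\]

Next we bound the screening term. We have $\cQ'=2\qh^2r^2\phi\psi^2/(\chi SN)$ and $\phi\le\cQ(r)(1-1/r)$, so $\cQ'/\cQ\le C\qh^2\psi^2$. As $\qh\eps\le C$, it follows that $\cQ(1)\ge cQ$. Then (\ref{basic}) gives $\cQ'\ge c\qh^2\eps^2Q$ on an interval of fixed length next to the horizon. On its inner half, $\cQ\le(1-c\qh^2\eps^2)Q$, and hence $\phi\le(1-c\qh^2\eps^2)\phi_\theta$.

The screening term in (\ref{key}) is therefore at least $c(\qh Q)^2\qh^2\eps^4\ge c\qh^2\eps^4$. So (\ref{key}) gives $c\qh^2\eps^4\le C\eps^4$, which is false for large $\qh$.

Thus RN is the only minimizer for all $T\ge T_0$, including $T=T_0$. Hence $T_c=T_0$, and Lemma \ref{l2}(ii) gives the continuity. This proves Theorem \ref{t2}(c).

\section{Discussion and conclusions}\label{s4}

We have determined how the superconducting transition depends on $F(R)$ without freezing the scalaron. The first derivative $F_R$ acts by rescaling the charge to $|q|\sqrt{F_R}$. This proves the growth of the critical temperature observed in \cite{rhs}. The statement refers to fixed $Q$, the flux of the rescaled gauge field. If the original flux is fixed instead, $T_c$ carries an extra factor $F_0^{-1/4}$.

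The second derivative $F_{RR}$ has no effect on the linear instability, but it lowers the Landau coefficient through (\ref{landau}). At strong charge, screening dominates for every admissible $F$. At weak charge, a light enough scalaron reverses the sign of the coefficient. Hairy black holes then dominate in a window $T_0<T<T_c$ where RN has no unstable scalar mode, and they appear with a latent heat. This is a way of raising $T_c$ that a constant curvature analysis cannot detect. The gain is limited by the bound in Theorem \ref{t1}.

Proposition \ref{neg} uses only the behaviour of $F$ near $R_0$. For $F=R+6+\alpha R^2$ we have $\qh\to0$ and $\kappa\to\infty$ as $\alpha\uparrow1/24$. So for any fixed $q$ and $-2\le m^2<-3/2$, RN fails to minimize the free energy at $T_0$ once $\alpha$ is close to $1/24$. This model is not admissible, because $F_R$ reaches zero, and we have not proved that it has a regular minimizer.

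Our minimization is within the homogeneous planar ansatz, and we make no claim about dynamical stability. We have not computed $q_1$, $\kappa_1$ or $q_2$, nor decided the order of the transition for the remaining parameters. For spherical horizons, Proposition \ref{nogo} shows that the superradiant hairy black holes of \cite{rhs} also require a dynamical scalaron. Their phase diagram remains open.

\appendix
\section{Proofs of the technical lemmas}

\subsection{Existence of minimizers (Lemma \ref{l2})}\label{aA}

\emph{Truncation.} Restricting a configuration to $[r_1,\infty)$ changes $\cF$ by
\[
\int_{r_h}^{r_1}S\cU-\tau(r_1^2-r_h^2)=(rSN)(r_1)-\tau(r_1^2-r_h^2).
\]
By Lemma \ref{l1}, $\cF\ge r_h^3-\tau r_h^2$, so $\cF$ is bounded below and an optimal $r_1$ exists. Hence every minimizer satisfies (\ref{star}), and a minimizing sequence may be assumed to satisfy it. Letting $r\to r_h$ in (\ref{star}) and using (\ref{Ub}), we get
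\begin{equation}\label{hor}
2\tau\le3r_hS(r_h)H(r_h).
\end{equation}

\emph{Bounds.} Consider a sequence satisfying (\ref{star}), with $\cF$ bounded above and $\tau_n\to\tau>0$. Then $r_h$ and $M$ are bounded. Lemma \ref{l1} gives $\int(r^3-r_h^3)S'\le26M$. Fix $r_1$ with $r_1^3\ge2r_h^3+104M$ along the whole sequence. Then $S(r_1)\ge1/2$ and $\int_{r_1}^\infty r^4\Gamma\le C$, so $\sigma$ and $\psi$ are bounded on $[r_1,\infty)$.

Put $\ell_1=-\ln S(r_h)$ and $\ell_2=\ln(r_1/r_h)$. By the Cauchy-Schwarz inequality, $\int_{r_h}^{r_1}\sqrt\Gamma\le\sqrt{2\ell_1\ell_2}$. So on $[r_h,r_1]$,
\[
|\sigma|\le C+2\sqrt{\ell_1\ell_2/3},\qquad\psi^2\le C(1+\ell_1\ell_2)\,e^{2\sqrt{\ell_1\ell_2/3}} .
\]
Using $\chi\ge\chi_-$ and $2\sqrt{\ell_1\ell_2}\le\ell_1+\ell_2$ in (\ref{hor}), we find
\[
\tau\le C(1+\ell_1\ell_2)\,e^{-(1-1/\sqrt3)(\ell_1+\ell_2)} .
\]
Thus $\ell_1$ and $\ell_2$ are bounded. This bounds $r_h$ from below and $\int r^4\Gamma$ from above.

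If $r_h=1$, then $\ell_2$ is bounded from the start. We may then estimate $1/\chi$ by the bound on $|\sigma|$ instead of by $\chi_-$. This gives $\tau\le C(1+\ell_1)e^{C\sqrt{\ell_1}-\ell_1}$, with constants independent of $F$ and $\qh$, which proves (iii).

\emph{Lower semicontinuity.} Pass to a subsequence along which $r_h$ converges, and scale to a common $r_h$ by factors tending to one. Along a further subsequence, $\sigma_n$ and $\psi_n$ converge uniformly and $\psi_n$ converges in $L^2$. The vectors
\[
\xi_n=\big(\sqrt{3/2}\,\sigma_n',\ \psi_n'/\sqrt{\chi_n},\ p_n\big),\qquad|\xi_n|^2=\Gamma_n,
\]
converge weakly in $L^2(r^4dr)$ to the vector $\xi$ of the limiting fields. Hence $\cQ_n\to\cQ$ pointwise and boundedly.

Fix any radius $r_2$. On $[r_h,r_2]$ the $\cU_n$ are bounded above and $\int S_n\cU_n\ge0$, so they are bounded in $L^1$. Thus the $N_n\ge0$ have bounded variation, and by Helly's theorem we may assume that they converge pointwise. As $V$ is lower semicontinuous, Fatou's lemma shows that $\cU$ is integrable and that $\limsup\int_{r_h}^{r_2}S\cU_n\le\int_{r_h}^{r_2}S\cU$. The computation leading to (\ref{comp}) gives
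\[
[rS(N_n-N)](r_2)=\int_{r_h}^{r_2}S\Big[\frac{r^2N_n}{2}(\Gamma-\Gamma_n)+\cU_n-\cU\Big].
\]
Here $\Gamma-\Gamma_n\le2\xi\cdot(\xi-\xi_n)$, and $N_n\xi$ converges strongly in $L^2$. Therefore $\limsup N_n(r_2)\le N(r_2)$.

Integrating (\ref{cal}) with $B=r^3$ over $[r_2,\infty)$ gives $M_n\ge[S_n(r^3H_n-rN_n)](r_2)$, where $S_n(r_2)\ge1-C/r_2^3$. Let $n\to\infty$ and then $r_2\to\infty$. Since $r^3H-rN\to M>0$, we obtain $\liminf M_n\ge M$. So a minimizer exists. As $\min\cF$ is continuous in $\tau$, the same argument proves (ii).

\emph{Regularity.} A minimizer stays away from $\chi=\chi_-$. To see this, let $\tilde\sigma=\max(\sigma,\ln\chi_-+\zeta)$ with $\zeta>0$ small, keeping $\psi$ and $p$. Then $\tilde\Gamma\le\Gamma$. As $\chi\downarrow\chi_-$ we have $U'=R\to-\infty$, while $U$ is bounded below. Hence $V(\tilde\sigma)-V(\sigma)\le-K_\zeta(\tilde\sigma-\sigma)$, with $K_\zeta\to\infty$ as $\zeta\to0$.

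The mass term and the flux term in (\ref{comp}) change by at most $C\int(\tilde\sigma-\sigma)$. Therefore
\[
\tilde M-M\le(C-cK_\zeta)\int(\tilde\sigma-\sigma),
\]
which forces $\tilde\sigma=\sigma$ for small $\zeta$.

All variations of $\sigma,\psi,p$ are now allowed. They give (\ref{el}), with $N\psi'=N\sigma'=0$ at $r_h$. By (\ref{star}), $N\ge c(r-r_h)$ near the horizon, so $p$ is bounded. Integrating the last two equations of (\ref{el}) from $r_h$ shows that $\psi'$ is bounded, and then that $\sigma'$ is bounded. The quantities $\phi/(r-r_h)$, $rSN/(r-r_h)$, $\psi'$ and $\sigma'$ are, up to regular factors, averages over $[r_h,r]$ of functions already controlled. Iteration therefore gives smoothness up to the horizon.

Finally, extend the fields continuously below $r_h$ and vary $r_h$. This gives $S\cU(r_h)=2\tau r_h$, that is, $SN'=4\pi T$.

\subsection{Minimizers with small hair (Lemma \ref{l3})}\label{aB}

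The hypotheses give $S\ge c$, $|\sigma|+|\psi|\le Cr^{-3/2}$, $1-S\le Cr^{-3}$ and $M\le1+Q^2/4$. The integrand in (\ref{free}) is at least $-Cr^2\psi^2$, so $|rSN-r^3|\le C$. Together with (\ref{star}) and (\ref{Ub}), this gives the bounds on $rSN$ in (\ref{basic}). Since $0\le\phi\le\phi_\theta$ and $\qh Q\le K$, we also have $|p|\le C|\psi|/r^2$.

Integrate the equation for $\psi$ from the horizon. Gronwall's inequality gives $|\psi|+|\psi'|\le C\eps$ on any fixed interval $[1,r_1]$, and hence $|\psi|\ge\eps/2$ on $[1,1+c]$. For large $r$ the coefficients of the equation approach those of pure $AdS$ uniformly. Multiply by $\psi$, integrate over $[r_1,\infty)$ with $r_1$ large, and use Hardy's inequality with $m^2\ge-2>-9/4$. This bounds $\int_{r_1}^\infty r^4\psi'^2$ by a multiple of the boundary term, which is $O(\eps^2)$.

This proves (\ref{basic}). It follows that $|\psi|\le C\eps r^{-3/2}$, and the integrated equation gives $|\psi'|\le C\eps r^{-5/2}$. So $|J|\le C\eps^2r^{-3}$.

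For the scalaron, (\ref{V}) gives $\chi^2V_\sigma=12(\chi-1)+\chi W'-2W$. By convexity $0\le W\le(\chi-1)W'$, so $\chi W'-2W$ lies between $\chi W'$ and $(2-\chi)W'$. For $c\le\chi\le3/2$, the ratio of $V_\sigma$ to the increasing function $\sigma+W'(\chi)$ is therefore bounded above and below by positive constants, uniformly in $F$.

At a positive maximum or a negative minimum of $\sigma$, including one at the horizon, (\ref{el}) gives $|V_\sigma|\le\sup|J|$. Hence everywhere
\[
|\sigma|+|V_\sigma|\le C\eps^2,\qquad0\le V+6\le C\eps^4 .
\]
Integrating the equation for $\sigma$ gives $|\sigma'|\le C\eps^2$ on $[1,2]$. Multiplying it by $\sigma$, and using $\sigma V_\sigma\ge0$ and (\ref{hardy}) with $\theta=0$, gives $\int r(r^3-1)\sigma'^2\le C\eps^4$.

For $\eps\le1$ we conclude that $1-S\le C\eps^2$. Also $Q^2-\cQ^2\le C\qh Q\int r^2|\psi p|\le C\eps^2$. Thus $S\cU=(rN_\theta)'+O(\eps^2r^2)$, which gives
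\[
2\tau=3-\theta+O(\eps^2),\qquad rSN=rN_\theta+O\big(\eps^2(r^3-1)\big).
\]
For small $\eps$ it follows that $3-\theta\ge c$ and $SN=N_\theta[1+O(\eps^2)]$. Multiplying the equation for $\psi$ by $\psi$ and integrating, we have
\[
\int r^2\Big[\frac{SN\psi'^2}{\chi}+\frac{m^2S\psi^2}{\chi^2}-\frac{\qh^2\phi^2\psi^2}{\chi SN}\Big]=0 .
\]
Replacing $SN$ by $N_\theta$, and the remaining factors of $S$ and $\chi$ by one, changes this integral by $O(\eps^4)$. This is (\ref{key}).

\end{document}
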